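\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lmax}{\overline{L}}

\title{When Do Model Sellers Differentiate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the market for prediction models of Dasaratha, Ortner and Zhu (2025), firms choose models and prices, and a consumer averages the models she buys. Assuming decreasing marginal returns, those authors derive local necessary conditions for two identical firms to choose the same model. We give conditions that are necessary and sufficient, for any number of firms, set of models, costs and outside option. With equal costs and a low outside option, we show that the sets of models that can force differentiation are exactly those violating a convexity condition on \emph{bias and standard deviation}. Sellers of ridge regressions never differentiate, while sellers who select covariates differentiate above an exact noise threshold. We also derive decreasing marginal returns from primitives, and show that without it a pure-strategy equilibrium need not exist.
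\end{abstract}

\section{Introduction}

A buyer of predictions can consult several providers and average their answers. Each provider is then valuable to the extent that its errors differ from those of its rivals. Independent training data already create some difference. Whether providers also adopt different methods determines whether the market offers a range of techniques or many copies of one.

\citet{doz}, henceforth DOZ, introduce a framework for this question and show that identical firms may differentiate. Their general result on differentiation (their Proposition 4) gives a first-order and a second-order condition that must hold if two firms choose the same interior point of a smooth family of equally costly models. The result can rule out a common model but cannot confirm one, and it is silent on discrete choices. It also relies on \emph{decreasing marginal returns}, the assumption that a model is worth less to a consumer who owns more models.

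We strengthen this result in three steps. First, Theorem \ref{t:exact} gives explicit necessary and sufficient conditions for $m$ firms to choose a given common model. It requires no smoothness, no decreasing marginal returns, and no restriction on costs or the outside option. In the setting of DOZ the incentive constraint reduces to one inequality, and their two conditions are its Taylor expansion at $m=2$.

Second, we ask which sets of models can force differentiation, keeping their assumptions of equal costs and a low outside option. Represent a model by its bias function and its standard deviation. Theorem \ref{t:convex} shows that an undifferentiated equilibrium exists for every number of firms, entry cost and noise level if and only if the set of models contains the efficient points of its own convex hull. Theorem \ref{t:all} describes when \emph{all} equilibria are undifferentiated. If the models are biased in a common direction, this happens in every market exactly when their frontier is strictly convex.

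Third, we apply these results to the two leading examples in DOZ. Firms that choose a ridge penalty never differentiate. Firms that choose among $k$ covariates with $n$ observations all use the full regression when the noise-to-signal ratio is below $n-k-1$, and competing firms must differentiate when it is above.

Along the way we determine the role of decreasing marginal returns. With a low outside option, the property holds automatically under a common bias direction. It cannot be removed from the efficiency and existence results of DOZ (their Proposition 2 and Corollary 2), even for identical firms with equal costs. Nor can it be removed from our result that strict convexity rules out differentiation.

Section \ref{s:setup} presents the framework. Section \ref{s:prices} studies prices and efficiency, Section \ref{s:diff} contains the main results, and Section \ref{s:conclusion} concludes. Proofs are in Appendix \ref{a:proofs}.

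\paragraph{Related Literature}

The framework, the examples and the question are due to DOZ. The pricing stage is a case of the game of \citet{bnp}, and Lemma \ref{l:prices} adapts their results. The principle that firms paid their marginal contributions internalize total surplus is classical \citep{spence,mo}. That the selection of a later bargaining outcome shapes earlier investments is a theme of \citet{cmp}. Our proof of decreasing marginal returns uses the lattice argument of \citet{topkis}; \citet{ag} prove a related supermodularity result for rank-one quadratics.

Recent work gives other market explanations for similarity among models. \citet{goel} take the available models as given and deduce correlated errors from the absence of profitable ensembles. \citet{raman} characterize monoculture and specialization when developers compete on a leaderboard. We instead study model choice followed by price competition.

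Statisticians have analyzed averages of ridge regressions \citep{ds} and of regressions on subsets of covariates \citep{ljb}, mainly in high-dimensional limits and with one designer. Our results on these examples hold in finite samples and concern equilibria.

\section{Basic Setup}\label{s:setup}

We use the simultaneous game of DOZ with $N\ge2$ identical firms. A consumer predicts $y=f(x)+\epsilon$, where $f$ and $x$ are random and the independent noise $\epsilon$ has mean zero and variance $\sigma^2$. A model $M$ maps a dataset $D$ and a point $x$ to a prediction. Its bias is the function $b(f,x)=\EE_D[M(x,D)\mid f,x]-f(x)$, viewed as a vector with inner product $\ip{b}{b'}=\EE[bb']$. We write $B=\|b\|^2$, and $V$ for the expected variance of the prediction given $(f,x)$. Both are finite.

Each firm first stays out or chooses a model $M\in\cM$ at cost $c(M)>0$. The entrants, who form a set $E$, observe these choices and post nonnegative prices. The consumer then buys a bundle $S\subset E$ and averages it with weights $w$ that are nonnegative and sum to one. Datasets are independent given $f$, so her mean squared error in excess of $\sigma^2$ is
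\begin{equation}\label{e:loss}
L(S)=\min_{w}\ \Big\|\sum_{i\in S}w_ib_i\Big\|^2+\sum_{i\in S}w_i^2V_i .
\end{equation}
Her outside option gives utility $\underline u$, and we set $L(\emptyset)=\ell:=-\underline u-\sigma^2$. She minimizes $L(S)+p(S)$, where $p(S)=\sum_{i\in S}p_i$. Total surplus is $\ell-L(E)-\sum_{i\in E}c(M_i)$, and a profile that maximizes it is \emph{efficient}. Firm $i$'s \emph{marginal contribution} is $\Delta_i=L(E\setminus i)-L(E)$.

An \emph{equilibrium} is a subgame perfect equilibrium in pure strategies. It is \emph{undifferentiated} if no two entrants choose different models, and \emph{differentiated} otherwise. Since costs are positive, every entrant sells on the equilibrium path.

\begin{definition}
\emph{Decreasing marginal returns} (DMR) holds at a profile if
\begin{equation}\label{e:dmr}
L(S)-L(S\cup i)\ \ge\ L(T)-L(T\cup i)\qquad\text{for all }S\subset T\subset E\setminus i .
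\end{equation}
The outside option is \emph{low} if $\ell\ge2\Lmax$, where $\Lmax=\sup_{M\in\cM}(B+V)$.
\end{definition}

A low outside option implies \eqref{e:dmr} for $S=\emptyset$. We say that DMR holds if it holds at every profile. Models have a \emph{common bias direction} if all biases are nonnegative multiples of one vector.

Any configuration of biases in $\RR^k$ and variances can arise. Take $f=0$, standard Gaussian covariates, and the model $x^T\beta+s\,y_1/\sigma$, where $y_1$ is the first outcome in the dataset. Its bias can be identified with $\beta$ and its variance is $s^2$. We use this observation in our counterexamples.

\section{Prices and Efficiency}\label{s:prices}

Fix a profile with at least one entrant. Call a price vector $p\ge0$ \emph{feasible} if $p(T)\le L(E\setminus T)-L(E)$ for all $T\subset E$, that is, if buying every model is optimal. The following facts adapt \citet{bnp} and Proposition 1 of DOZ.

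\begin{lemma}\label{l:prices}
In the pricing subgame:
\begin{enumerate}[(i)]
\item For every feasible $p$ there is an equilibrium with prices $p'\ge p$ in which all models are bought.
\item In every equilibrium, each firm $i$ is absent from some optimal bundle. For every such bundle $T$, its revenue is at least $L(T)-L(T\cup i)$.
\item If $\ell\le\min_{i\in E}L(\{i\})$, there is an equilibrium with no sale.
\end{enumerate}
\end{lemma}

The next lemma is a local form of Proposition 2 of DOZ, together with its converse.

\begin{lemma}\label{l:potential}
Suppose the outside option is low. If DMR holds at a profile and no unilateral change of action raises total surplus, the profile is chosen in some equilibrium. If DMR holds at all profiles, no unilateral change from an equilibrium profile raises total surplus.
\end{lemma}

DOZ verify DMR for two firms and for a single common model, and suggest that failures come from a high outside option or from biases that offset each other. We prove it in two further cases.

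\begin{proposition}\label{p:dmr}
Inequality \eqref{e:dmr} holds for all nonempty $S$ if either
\begin{enumerate}[(i)]
\item any two entrants' biases are orthogonal or are nonnegative multiples of one vector, or
\item the entrants' biases take at most two values.
\end{enumerate}
\end{proposition}

Part (ii) is what allows us to dispense with DMR below. A unilateral deviation from an undifferentiated profile leaves at most two biases in the market, however complementary the other available models may be.

\begin{proposition}\label{p:eff}
\begin{enumerate}[(i)]
\item With a common bias direction and a low outside option, DMR holds, and every efficient profile is chosen in some equilibrium.
\item If $N=2$ and $\cM$ is finite, an equilibrium exists for all costs and outside options.
\item There are four models with the following property. For every low outside option and every small enough common cost, no efficient profile is chosen in equilibrium if $N\ge3$, and no equilibrium exists if $N\ge4$.
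\item Without a low outside option, an equilibrium can fail to exist for every $N\ge3$, even with a common bias direction.
\end{enumerate}
\end{proposition}

In the example behind (iii), the efficient ensemble contains two models whose biases cancel. Their sellers must share the value of the pair. One of them therefore prefers a slightly less useful model that works without a partner. Once it switches, the abandoned model attracts a new entrant.

\section{Model Differentiation}\label{s:diff}

\subsection{Equilibria with a Common Model}

Fix a model $M_0$ with bias $b_0$, squared bias $B_0$ and variance $V_0$. For a model $M$ with bias $b$ and variance $V$, and for $j\ge1$, let
\[
a_j=\ip{b_0}{b_0-b}+\frac{V_0}{j},\qquad d_j=\|b-b_0\|^2+V+\frac{V_0}{j},\qquad G_j(M)=\max_{w\in[0,1]}\big(2wa_j-w^2d_j\big).
\]
Expanding \eqref{e:loss} shows that $G_j(M)$ is the marginal contribution of $M$ to $j$ copies of $M_0$. The loss from this bundle is $\Lambda_j=B_0+V_0/j-G_j(M)$. We also set $\Lambda_0=B+V$. Writing $t_+=\max\{t,0\}$, define
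\[
R_j(M)=\begin{cases}0&\text{if }\ell\le\min\{B_0+V_0,\ B+V\},\\[2pt]
\min\Big\{G_j(M),\ \big[\ell-\Lambda_j-j(\Lambda_{j-1}-\Lambda_j)\big]_+\Big\}&\text{otherwise,}\end{cases}
\]
and
\[
\pi_m=\min\left\{\frac{V_0}{m(m-1)},\ \frac{\ell-B_0-V_0/m}{m}\right\}.
\]

\begin{theorem}\label{t:exact}
Let the set of models, the costs and the outside option be arbitrary, and let $2\le m\le N$. There is an equilibrium in which exactly $m$ firms enter, all with model $M_0$, if and only if
\begin{enumerate}[(i)]
\item $\pi_m\ge c(M_0)$;
\item $\pi_m-c(M_0)\ge R_{m-1}(M)-c(M)$ for all $M\in\cM$; and
\item either $m=N$, or $R_m(M)\le c(M)$ for all $M\in\cM$.
\end{enumerate}
\end{theorem}

Here $\pi_m$ is the highest price that all $m$ firms can charge at once. The main step of the proof shows that $R_j(M)$ is the lowest revenue a deviator can be held to in any equilibrium of the pricing subgame. If no model beats the outside option alone, trade can break down. Otherwise the deviator receives its marginal contribution or, if this is smaller, what remains after its rivals have received theirs.

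Under the assumptions of DOZ the conditions simplify.

\begin{corollary}\label{c:ineq}
Suppose all models cost $c$ and the outside option is low. Then (i) says $V_0\ge m(m-1)c$, and (iii) says that $m=N$ or $G_m(M)\le c$ for all $M$. Given (i), condition (ii) says that for all $M\in\cM$,
\begin{equation}\label{e:star}
\ip{b_0}{b_0-b}+\frac{V_0}{m-1}\ \le\ \sqrt{\frac{V_0}{m(m-1)}\Big(\|b-b_0\|^2+V+\frac{V_0}{m-1}\Big)} .
\end{equation}
If $M_0$ is interior to a twice-differentiable curve of models, \eqref{e:star} implies that at $M_0$,
\begin{equation}\label{e:local}
V'+mB'=0\qquad\text{and}\qquad V''+mB''\ \ge\ 2(m-1)\|b'\|^2+\frac{m(m-1)}{2V}(B')^2 .
\end{equation}
\end{corollary}

If $\theta$ is the angle between $b$ and $b_0$, then $\|b'\|^2=(B')^2/(4B)+B(\theta')^2$. So \eqref{e:local} with $m=2$ is Proposition 4 of DOZ. Inequality \eqref{e:star} also handles discrete choices. For an unbiased $M_0$ it reduces to $V_0\le B+V$, whatever the number of firms.

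\subsection{Convexity and Differentiation}

From now on all models cost $c$ and the outside option is low. We identify a model with the pair $z=(b,s)$ of its bias and standard deviation, and assume that the set $Z$ of available pairs is compact. To vary the importance of sampling noise, we let model $(b,s)$ have variance $\tau s^2$. A \emph{market} consists of $N\ge2$, $c>0$, $\tau>0$ and a low outside option.

For $\rho>0$, let $\ip{z}{z'}_\rho=\ip{b}{b'}+\rho ss'$. Let $z_\rho$ be the unique minimizer of
\[
\|z\|_\rho^2=\|b\|^2+\rho s^2
\]
over the closed convex hull of $Z$.

\begin{theorem}\label{t:convex}
The following are equivalent:
\begin{enumerate}[(a)]
\item every market has an undifferentiated equilibrium;
\item every market has an efficient undifferentiated equilibrium;
\item $z_\rho\in Z$ for every $\rho>0$.
\end{enumerate}
Moreover, there is no undifferentiated equilibrium in either of the following cases:
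\begin{enumerate}[(i)]
\item $z_\rho\notin Z$, $N$ is large, $\tau/N$ lies in a fixed small neighborhood of $\rho$, and $c\le N^{-2}$.
\item The shortest vector in the closed convex hull of the biases is at squared distance at least $\eta>0$ from every available bias, $c<\eta^2/(4\Lmax)$, and $N(N-1)>4\Lmax^2/\eta^2$.
\end{enumerate}
\end{theorem}

The theorem does not assume DMR. Standard deviation is the relevant coordinate because the consumer gives noisy models less weight. An ensemble of $m$ models with weights proportional to $1/s_i$ has the same loss as $m$ copies of the average $\sum_iw_i(b_i,s_i)$. A differentiated market can thus imitate a model that no single firm can build. Case (ii) shows that this force also operates at a fixed noise level.

We next ask when differentiation is impossible. Call $Z$ \emph{strictly convex from below} if, for all $(b,s),(b',s')\in Z$ with $b\neq b'$ and all $t\in(0,1)$, it contains a model with bias $tb+(1-t)b'$ and standard deviation below $ts+(1-t)s'$. By Minkowski's inequality, this holds if each firm can average the predictions of any two models and no two models have proportional sampling errors.

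With a common bias direction we regard $Z$ as a subset of $\RR_+^2$, with coordinates $\alpha=\|b\|$ and $s$. Let $\mathcal F$ be the set of undominated points of its convex hull, where lower coordinates are better. We say that the \emph{frontier is convex} if $\mathcal F\subset Z$, and \emph{strictly convex} if in addition $\mathcal F$ contains no line segment.

\begin{theorem}\label{t:all}
\begin{enumerate}[(i)]
\item If $Z$ is strictly convex from below and DMR holds, every equilibrium is undifferentiated. When $m$ firms enter, they choose $z_{\tau/m}$.
\item Suppose models have a common bias direction. Every market has an undifferentiated equilibrium if and only if the frontier is convex. All equilibria of all markets are undifferentiated if and only if it is strictly convex.
\item DMR cannot be dropped from (i). There is a set $Z$, strictly convex from below, and a market with an equilibrium in which all firms enter with distinct models. This holds for every low outside option.
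\end{enumerate}
\end{theorem}

Under a common bias direction equilibria always exist, by Proposition \ref{p:eff}(i). So any finite menu with at least two undominated models has markets in which equilibria exist and are all differentiated. The Gaussian forecasting example of DOZ is the borderline case, since its frontier is a line segment.

Part (iii) identifies a second source of differentiation. Firms with complementary models can divide their joint value in many ways. The threat of an unfavorable division keeps each firm at its own model, although a common model would serve the consumer better.

\subsection{Linear Regression}

Let $f(x)=x^T\beta$ with $x\in\RR^k$, let each firm have $n$ observations collected in $(X,Y)$, and let $\sigma^2>0$. We set $\tau=1$.

\paragraph{Choosing a penalty.} Suppose firms choose a ridge penalty $\lambda$ from a compact interval in $(0,\infty)$. Assume $x$ is rotationally invariant, $x$ and $\beta$ have finite nonzero second moments, and the positive eigenvalues of $X^TX$ are not almost surely equal to a single constant. Gaussian covariates qualify.

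\begin{proposition}\label{p:ridge}
For all $N$ and $c$ an equilibrium exists, and in every equilibrium all entrants choose the same penalty.
\end{proposition}

\paragraph{Choosing covariates.} Now suppose $x\sim N(0,I_k)$, the noise is Gaussian, the entries of $\beta$ are i.i.d.\ with second moment $\overline\beta^2>0$, and $n>k+1$. Each firm runs least squares on a subset of the covariates, possibly the empty one.

\begin{proposition}\label{p:ols}
\begin{enumerate}[(i)]
\item If $\sigma^2/\overline\beta^2<n-k-1$, an equilibrium exists, and in every equilibrium all entrants use all covariates.
\item If $\sigma^2/\overline\beta^2>n-k-1$, every equilibrium with at least two entrants is differentiated. For small $c$, such an equilibrium exists if $N=2$ or $n\ge2k$.
\end{enumerate}
\end{proposition}

With costless covariates, DOZ obtain differentiation for two firms when $k$ and $n$ are large and
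\[
(n-k-1)\Big(2-\frac{k}{n-1}\Big)<\frac{\sigma^2}{\overline\beta^2}<2n-k-2 .
\]
Proposition \ref{p:ols} lowers the left endpoint to its exact value and removes the right one. The threshold is valid in finite samples and does not depend on the number of firms.

\section{Conclusion}\label{s:conclusion}

We characterized the equilibria in which competing firms sell a common model. With equal costs and a low outside option, differentiation can be forced exactly when the market can assemble a useful combination of bias and standard deviation that no single firm can supply.

Some questions remain. Theorems \ref{t:convex} and \ref{t:all} assume equal costs, so they do not cover firms that pay for larger datasets, although Theorem \ref{t:exact} does. We also do not classify differentiated equilibria when DMR fails. In that case the absence of an undifferentiated equilibrium need not imply that a differentiated one exists, and Proposition \ref{p:eff} shows that a complete theory will need mixed strategies.

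\appendix
\section{Proofs}\label{a:proofs}

We use two facts about \eqref{e:loss} throughout. First, weights $w$ with $\bar b=\sum_iw_ib_i$ are optimal if and only if
\begin{equation}\label{e:kkt}
\ip{b_i}{\bar b}+w_iV_i\ \ge\ \|\bar b\|^2+\sum_jw_j^2V_j\quad\text{for all }i\in S,\text{ with equality if }w_i>0 .
\end{equation}
Second, when $L(S)>0$, the \emph{precision} $P(S)=1/L(S)$ satisfies
\begin{equation}\label{e:prec}
P(S)=\max_{x\in\RR_+^S}\ 2\sum_ix_i-\Big\|\sum_ix_ib_i\Big\|^2-\sum_iV_ix_i^2 ,
\end{equation}
as one sees by writing $x=tw$ and optimizing over $t$. In particular, precision is additive across groups of models with mutually orthogonal biases. By convention $P(\emptyset)=0$.

\subsection{Proofs of Lemmas \ref{l:prices} and \ref{l:potential}}

\begin{proof}[Proof of Lemma \ref{l:prices}]
(i) The feasible set is compact, so it has a maximal element $p'\ge p$. Let the consumer buy $E$ at $p'$. By maximality, each $i$ belongs to a set $T$ whose constraint binds, so $E\setminus T$ is also optimal. A firm that raises its price therefore loses its sale, and a price cut cannot raise its revenue.

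(ii) If every optimal bundle contained $i$, firm $i$ could raise its price slightly and still sell. Let $T$ be an optimal bundle without $i$. At any price below $L(T)-L(T\cup i)$, the bundle $T\cup i$ is strictly better than every bundle without $i$, so firm $i$ sells.

(iii) Let all firms post prices above $\max\{\ell,0\}$. After a deviation to any positive price, every nonempty bundle has $L(S)+p(S)>\ell$.
\end{proof}

Every pricing subgame has an equilibrium: use (i) with $p=0$ if $\ell\ge L(E)$, and (iii) otherwise. When we construct equilibria, we specify play only on the path and after unilateral deviations.

\begin{proof}[Proof of Lemma \ref{l:potential}]
With a low outside option, every pricing subgame has an equilibrium in which all models are bought. In any such equilibrium $p_i\le\Delta_i$. At a profile satisfying DMR, Lemma \ref{l:prices}(ii) gives each firm at least $\Delta_i$ in every equilibrium of the subgame. Finally, $\Delta_i-c(M_i)$ equals total surplus minus total surplus with $i$ out, and the latter does not depend on $i$'s action. Both claims follow.
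\end{proof}

\subsection{Proof of Proposition \ref{p:dmr}}

\begin{proof}
The losses are continuous in the variances, so we may assume that all $V_i>0$.

(i) Suppose first that $b_i=\alpha_iu$ with $\|u\|=1$ and $\alpha_i\ge0$. Let $h_i(\mu)=(1-\mu\alpha_i)_+^2/V_i$. We claim that
\[
P(S)=\min_{\mu\ge0}\ \mu^2+\sum_{i\in S}h_i(\mu).
\]
Substituting $-(\alpha\cdot x)^2\le\mu^2-2\mu\,\alpha\cdot x$ in \eqref{e:prec} and maximizing over each $x_i$ gives ``$\le$''. Equality holds at $\mu=\alpha\cdot x^*$, where $x^*$ solves \eqref{e:prec}, because the first-order conditions say $x_i^*=(1-\mu\alpha_i)_+/V_i$.

Take sets $S,T$ with minimizers $\mu_S\le\mu_T$. Using $\mu_T$ for $S\cup T$ and $\mu_S$ for $S\cap T$ gives
\[
P(S\cup T)+P(S\cap T)-P(S)-P(T)\le\sum_{i\in S\setminus T}\big(h_i(\mu_T)-h_i(\mu_S)\big)\le0,
\]
since each $h_i$ is nonincreasing. So $P$ is submodular. In the general case of (i), $P$ is a sum of such functions, one for each direction, and is again submodular.

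For nonempty $S$, let $\delta=P(S\cup i)-P(S)\ge0$. Then
\[
L(S)-L(S\cup i)=\frac{\delta}{P(S)(P(S)+\delta)} .
\]
Enlarging $S$ lowers $\delta$ and raises $P(S)$, so it lowers this expression.

(ii) Write the two biases as $h+\alpha u$ and $h+\alpha'u$, where $u$ is a unit vector orthogonal to $h$. Removing $h$ changes $L$ by a constant on nonempty sets. If $\alpha\alpha'\ge0$, part (i) then applies. If $\alpha\alpha'<0$, let $W$ and $W'=1-W$ be the total weights on the two biases. Then
\[
(\alpha W+\alpha'W')^2=\alpha\alpha'+(\alpha^2-\alpha\alpha')W^2+(\alpha'^2-\alpha\alpha')W'^2 .
\]
Up to a constant, this is the squared bias produced by two orthogonal biases. So part (i) applies again.
\end{proof}

\subsection{Proof of Proposition \ref{p:eff}}

\begin{proof}
(i) This follows from Proposition \ref{p:dmr}(i) and Lemma \ref{l:potential}.

(ii) Let $v(S)=(\ell-L(S))_+$. Define $\tilde v(S)=v(S)$ for $|S|\le1$ and
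\[
\tilde v(\{1,2\})=\min\{v(\{1,2\}),\,v(\{1\})+v(\{2\})\}.
\]
We claim that the lowest equilibrium revenue of an entrant $i$ is $\tilde v(E)-\tilde v(E\setminus i)$. This is clear for a monopolist. If $E=\{i,j\}$, the claimed revenue is $\min\{v(E)-v(\{j\}),v(\{i\})\}$, and it is a lower bound by Lemma \ref{l:prices}(ii). If $\ell<L(E)$, it is attained with no sale. Otherwise apply Lemma \ref{l:prices}(i) to the feasible prices $p_i=0$, $p_j=v(E)-v(\{i\})$. Feasibility of the resulting prices gives $p_i'\le v(\{i\})$ and $p'_i\le v(E)-v(\{j\})$.

Choose a profile that maximizes $\tilde v(E)-\sum_{i\in E}c(M_i)$. Play any pricing equilibrium on the path, and the deviator's worst one after a deviation. The gain from deviating is at most the change in this maximand, so no firm gains.

(iii) Take four models with zero variance and biases
\[
b_+=(10,2,0),\qquad b_-=(-10,2,0),\qquad b_3=(0,1,2),\qquad b_4=(0,2.1,0).
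\]
Let $b^*=0.3b_++0.3b_-+0.4b_3=(0,1.6,0.8)$. Its inner product with each of $b_+,b_-,b_3$ is $\|b^*\|^2=3.2$, and its inner product with $b_4$ is larger. So the lowest possible loss is $3.2$, and it is attained exactly by the bundles containing $+$, $-$ and $3$. For small $c$ and $N\ge3$, the efficient profiles have three entrants, one with each of these models.

Such a profile is not chosen in equilibrium. Feasibility gives $p_++p_-\le L(\{3\})-3.2=1.8$, so one of the two firms, say $+$, charges at most $0.9$. Let it switch to model $4$. We have $L(\{-,3\})=5-9/105>4.9$ and $L(\{3,4\})\le\|0.4b_3+0.6b_4\|^2<3.4$. So model $4$ adds more than $1.5$ to each bundle $T\subset\{-,3\}$ containing $3$. It adds more than $99$ to the other two bundles. By Lemma \ref{l:prices}(ii), the switch is profitable.

Now let $N\ge4$. We claim that each of $+,-,3$ strictly lowers the loss of any bundle $T$ in which it does not appear. This is clear for $T=\emptyset$. Otherwise let $\bar b=(\bar b^1,\bar b^2,\bar b^3)$ be the optimal average for $T$. By \eqref{e:kkt}, model $i$ lowers the loss if and only if $\ip{b_i}{\bar b}<L(T)$.
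\begin{itemize}
\item For model $3$, we have $\bar b^3=0$ and $\bar b^2\ge2$. So $\ip{b_3}{\bar b}=\bar b^2<L(T)$.
\item For model $+$ with $3\notin T$, we have $\bar b^1\le0$ and $\bar b^2\ge2$, and at least one inequality is strict. So $10\bar b^1+2\bar b^2<(\bar b^2)^2\le L(T)$.
\item For model $+$ with $3\in T$, suppose $\ip{b_+}{\bar b}\ge L(T)$. The same inequality holds for $b_-$, as $\bar b^1\le0$, and for $b_3$, by \eqref{e:kkt}. Hence $\ip{b^*}{\bar b}\ge\|\bar b\|^2$, which gives $L(T)\le3.2$. This is impossible without model $+$.
\end{itemize}
Model $-$ is symmetric. Take $c$ below all of these finitely many gains.

In equilibrium no model is chosen twice, since a duplicate contributes nothing. If one of $+,-,3$ were missing, at most three firms would be active, and another firm would profitably enter with the missing model by Lemma \ref{l:prices}(ii). So all three are present. Model $4$ then contributes nothing and is absent. We have already ruled out this profile.

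(iv) Let model $A$ have bias $4u$, variance $10$ and cost $1.8$. Let model $C$ have bias $5u$, variance $0$ and cost $1$. Here $\|u\|=1$, and $\ell=28$. The losses are
\[
L(A)=26,\quad L(C)=25,\quad L(AA)=21,\quad L(AC)=\tfrac{250}{11},\quad L(AAC)=\tfrac{125}{6},\quad L(AAA)=\tfrac{58}{3}.
\]
We use Proposition \ref{p:dmr} and Lemma \ref{l:prices}(ii) to rule out every profile.

With two copies of $C$, each contributes nothing. With three or more copies of $A$, each contributes at most $21-\frac{58}{3}<1.8$. At $AAC$, model $C$ contributes $\frac16<1$. At the profiles $\emptyset$, $A$, $C$ and $AC$, an inactive firm can enter with $A$ and receive at least $\min\{28-26,\ \frac{250}{11}-\frac{125}{6}\}>1.8$. At $AA$ the two prices sum to at most $7$, so one firm's profit is at most $1.7$. By switching to $C$ it earns at least $\min\{28-25,\ 26-\frac{250}{11}\}-1=2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exact}}

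We first compute the harshest punishment available after a deviation.

\begin{lemma}\label{l:punish}
Suppose $V_0>0$, firm $i$ sells $M$, and its $j\ge1$ rivals sell $M_0$. The lowest revenue of firm $i$ over all equilibria of the pricing subgame is $R_j(M)$.
\end{lemma}

\begin{proof}
If $\ell\le\min\{B_0+V_0,B+V\}$, apply Lemma \ref{l:prices}(iii). So assume that some model beats the outside option alone. Then $W=\ell-\Lambda_j$ is positive. Each rival's marginal contribution is $\delta=\Lambda_{j-1}-\Lambda_j$, and firm $i$'s is $G_j(M)$.

By Proposition \ref{p:dmr}(ii), $L(S)-L(E)\ge\sum_{h\notin S}\Delta_h$ for every nonempty $S$. So $p\ge0$ is feasible if and only if $p_h\le\Delta_h$ for all $h$ and $p(E)\le W$. Give each rival the price $\min\{\delta,W/j\}$ and firm $i$ the price zero, and apply Lemma \ref{l:prices}(i). In the resulting equilibrium, firm $i$ receives at most $\min\{G_j(M),(W-j\delta)_+\}=R_j(M)$.

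For the lower bound, take any equilibrium of the subgame. If some nonempty optimal bundle omits $i$, then Lemma \ref{l:prices}(ii) and Proposition \ref{p:dmr}(ii) give firm $i$ at least $G_j(M)$. Otherwise the empty bundle is optimal. Let $S$ be the bundle bought. It is nonempty, because otherwise Lemma \ref{l:prices}(ii) would give $\ell\le L(\{h\})$ for all $h$. So $i\in S$.

Each $h\notin S$ earns nothing, so $L(S\cup h)=L(S)$ by Lemma \ref{l:prices}(ii). Proposition \ref{p:dmr}(ii) then gives $L(S)=L(E)$. Since $S$ and $\emptyset$ are both optimal, $p(S)=W$.

If $S=E$, each rival charges at most $\delta$, so $p_i\ge W-j\delta$. If $S\ne E$, the optimal weights for $S$ put nothing on the rivals. Otherwise, as $V_0>0$, spreading that weight evenly over all $j$ rivals would give $L(E)<L(S)$. Thus $L(S)=L(\{i\})$, the rivals in $S$ charge zero, and $p_i=W$. In each case firm $i$ receives at least $R_j(M)$.
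\end{proof}

\begin{proof}[Proof of the theorem]
Suppose the equilibrium exists. Its prices are feasible, so each is at most $V_0/(m(m-1))$ and their sum is at most $\ell-B_0-V_0/m$. The lowest price is therefore at most $\pi_m$. The firm charging it covers its cost, which gives (i) and $V_0>0$. By Lemma \ref{l:punish}, that firm can secure $R_{m-1}(M)-c(M)$ by choosing $M$, and an inactive firm can secure $R_m(M)-c(M)$. This gives (ii) and (iii).

Conversely, suppose (i)--(iii) hold, so that $V_0>0$. By Proposition \ref{p:dmr}, the uniform price $\pi_m$ is feasible. Lemma \ref{l:prices}(i) gives a pricing equilibrium in which each entrant receives at least $\pi_m$. Play it on the path. After a firm switches models or enters, play the equilibrium of Lemma \ref{l:punish} that is worst for that firm. Conditions (i), (ii) and (iii) then rule out exit, switching and entry, respectively.
\end{proof}

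\subsection{Proof of Corollary \ref{c:ineq}}

\begin{proof}
A low outside option gives $\pi_m=V_0/(m(m-1))$, which we denote by $\pi$. By Proposition \ref{p:dmr}(ii), it also gives DMR after any deviation, so $R_j=G_j$. Write $a=a_{m-1}$ and $d=d_{m-1}$. Then $G_{m-1}(M)\le\pi$ if and only if $2a\le\pi/w+wd$ for all $w\in(0,1]$. Since $d\ge m\pi$, the right side is minimized at $w=\sqrt{\pi/d}\le1$. The condition is therefore $a\le\sqrt{\pi d}$, which is \eqref{e:star}.

At $M_0$ we have $a=m\pi>0$ and $\pi d=a^2$. So along a curve through $M_0$, the function $F=\pi d-a^2$ has a local minimum at $M_0$. There,
\[
a'=-\frac{B'}2,\qquad a''=\|b'\|^2-\frac{B''}2,\qquad d'=V',\qquad d''=V''+2\|b'\|^2 .
\]
Hence $F'=\pi(V'+mB')$ and $F''=\pi\big(V''+mB''-2(m-1)\|b'\|^2\big)-(B')^2/2$. This gives \eqref{e:local}.
\end{proof}

\subsection{Proof of Theorem \ref{t:convex}}

\begin{proof}
Take any profile with $m\ge1$ entrants and optimal weights $w$, and let $\bar z=(\bar b,\bar s)=\sum_iw_iz_i$. By the Cauchy--Schwarz inequality,
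\begin{equation}\label{e:bound}
L(E)=\|\bar b\|^2+\tau\sum_iw_i^2s_i^2\ \ge\ \|\bar b\|^2+\frac{\tau}{m}\bar s^2\ \ge\ \|z_{\tau/m}\|_{\tau/m}^2 .
\end{equation}
Under (c), $m$ copies of $z_{\tau/m}$ attain this bound. Choosing the best $m\in\{0,\dots,N\}$ gives an efficient undifferentiated profile. It satisfies DMR by Proposition \ref{p:dmr}, so it is chosen in an equilibrium by Lemma \ref{l:potential}. Thus (c) implies (b), which implies (a). Case (i) shows that (a) implies (c), so it remains to treat the two cases.

Suppose there is an undifferentiated equilibrium with $m$ entrants. If $m=0$, an entrant would receive at least $\ell-\Lmax\ge\Lmax$. This exceeds $c$ in both cases, since in (i) $N$ is large and in (ii) $\eta\le\Lmax$. So let $m\ge1$ firms choose $z_0=(b_0,s_0)$. By Proposition \ref{p:dmr}(ii) and Lemma \ref{l:prices}(ii), a deviator facing $j\ge1$ of these firms receives at least $G_j$. Since $d_j\le4\Lmax$, taking $w=\eta/(4\Lmax)$ shows that for $0<\eta\le4\Lmax$,
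\begin{equation}\label{e:gain}
\ip{b_0}{b_0-b}\ge\eta\quad\Longrightarrow\quad G_j(M)\ge\frac{\eta^2}{4\Lmax}\ \text{ for all }j\ge1 .
\end{equation}

\emph{Case (i).} Let $3\eta>0$ be the squared $\|\cdot\|_\rho$-distance from $z_\rho$ to $Z$. Because $z_\rho$ is the projection of the origin onto a convex set containing $z_0$,
\[
\ip{z_0}{z_0-z_\rho}_\rho\ge\|z_0-z_\rho\|_\rho^2\ge3\eta .
\]
A continuous linear functional has the same maximum on $Z$ as on its closed convex hull. So some $z=(b,s)\in Z$ has $\ip{z_0}{z_0-z}_\rho\ge3\eta$. Let $r=\tau/N$. If $|r-\rho|\max_Zs^2\le\eta$ and $|r-\rho|\le\rho/2$, then
\begin{equation}\label{e:sep}
\ip{b_0}{b_0-b}+rs_0^2-rs_0s\ge2\eta .
\end{equation}
The $O(\cdot)$ terms below depend only on $Z$ and $\rho$.

If $m=N$, substitute $V_0=rNs_0^2$ and $V=rNs^2$ in \eqref{e:star}. This gives
\[
\ip{b_0}{b_0-b}+rs_0^2\le rs_0s+O(N^{-1/2}),
\]
which contradicts \eqref{e:sep} for large $N$.

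If $m<N$, entering with $z_0$ must be unprofitable. So $V_0\le m(m+1)c\le1$, that is, $rs_0^2\le1/N$. For large $N$, \eqref{e:sep} then gives $\ip{b_0}{b_0-b}\ge\eta$. Since $\Lmax=O(N)$, \eqref{e:gain} shows that entering with $z$ yields revenue of order at least $1/N$. This exceeds $c\le N^{-2}$, a contradiction.

\emph{Case (ii).} The same projection argument, applied to the biases alone, gives a model with $\ip{b_0}{b_0-b}\ge\eta$. By \eqref{e:gain}, it earns revenue at least $\eta^2/(4\Lmax)$. If $m<N$, this exceeds the entry cost. If $m=N$, it exceeds $\Lmax/(N(N-1))$, which bounds the equilibrium prices.
\end{proof}

\subsection{Proof of Theorem \ref{t:all}}

\begin{lemma}\label{l:contact}
Suppose DMR holds. Suppose also that for each convex combination of two points of $Z$, some model in $Z$ gives a weakly lower loss in its place, for all weights and all rival models. In an equilibrium with $m\ge1$ entrants and optimal weights $w$, let $\bar z=\sum_iw_iz_i$. Then $\bar z=z_{\tau/m}$, and
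\begin{equation}\label{e:contact}
\ip{z}{\bar z}_{\tau/m}\ge\|\bar z\|^2_{\tau/m}\quad\text{for all }z\in Z,\text{ with equality at each entrant's model.}
\end{equation}
\end{lemma}

\begin{proof}
Every weight is positive, because $\Delta_i\ge c$. Put $\varphi_i=\tau w_is_i$. By \eqref{e:kkt}, $\ip{b_i}{\bar b}+\varphi_is_i=L(E)$ for all $i$.

By Lemma \ref{l:potential}, no firm can lower the loss by switching models. In particular, holding the weights fixed, moving $z_i$ toward any $z=(b,s)\in Z$ does not lower it. Differentiating gives $\ip{b-b_i}{\bar b}+\varphi_i(s-s_i)\ge0$, so
\[
\ip{b}{\bar b}+\varphi_is\ge L(E)\qquad\text{for all }z\in Z\text{ and }i\in E .
\]
Taking $z=z_j$ yields $\varphi_is_j\ge\varphi_js_j$. If some $s_j$ is positive, then all $\varphi_i$ are positive, so all $s_i$ are positive and all $\varphi_i$ are equal. Otherwise all $\varphi_i$ are zero. In both cases the common value is $\tau\bar s/m$, and $L(E)=\|\bar z\|^2_{\tau/m}$. This proves \eqref{e:contact}, which identifies $\bar z$ as the projection $z_{\tau/m}$.
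\end{proof}

\begin{proof}[Proof of part (i)]
Lemma \ref{l:contact} applies. Suppose two entrants have different biases. Strict convexity gives a model with their average bias and less than their average standard deviation. If $\bar s>0$, this model violates \eqref{e:contact}. If $\bar s=0$, its standard deviation is negative, which is impossible. So all entrants have the same bias. Their standard deviations are then equal, by \eqref{e:contact} if $\bar s>0$ and trivially otherwise.
\end{proof}

\begin{proof}[Proof of part (ii)]
The set $\mathcal F$ is a point or the graph of a strictly decreasing convex function on a compact interval. Its endpoints are extreme points of the convex hull, so they lie in $Z$. Each $z_\rho$ lies in $\mathcal F$. Conversely, at a point $(\alpha,s)\in\mathcal F$ other than an endpoint, both coordinates are positive and the hull has a supporting line with normal $(\nu,1)$ for some $\nu>0$. This point is $z_\rho$ for $\rho=\alpha/(\nu s)$. So the frontier is convex if and only if condition (c) of Theorem \ref{t:convex} holds. This proves the first claim.

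By Proposition \ref{p:eff}(i) and compactness, DMR holds and every market has an equilibrium. Suppose the frontier is strictly convex. The loss is increasing in each $\alpha_i$ and $s_i$, and every point of the hull is weakly dominated by a point of $\mathcal F\subset Z$. So Lemma \ref{l:contact} applies, and entrants choose points of $\mathcal F$. If $\bar z=0$, they all choose the origin. Otherwise \eqref{e:contact} places their models on one supporting line with a nonnegative normal. If two of them were distinct, the line could be neither horizontal nor vertical, and the segment joining them would lie in $\mathcal F$. So they coincide.

If the frontier is not convex, Theorem \ref{t:convex} gives a market whose equilibria are all differentiated. Finally, suppose it is convex and contains a segment. Take distinct points $z_1,z_2$ inside the segment and weights $w_i\propto1/s_i$. Then $w_1z_1+w_2z_2=z_\rho$ for some $\rho>0$. Let $N=2$ and $\tau=2\rho$. The profile $(z_1,z_2)$ attains the bound \eqref{e:bound}. Every single model has strictly higher loss, because $z_\rho$ is the unique minimizer of $\|\cdot\|_\rho$ and has positive standard deviation. So for small $c$ this profile is efficient, and it is chosen in an equilibrium.
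\end{proof}

\begin{proof}[Proof of part (iii)]
Divide $N=40J$ firms into $J$ groups of $40$. In each group, give $20$ firms the sign $\chi_i=1$ and the others the sign $\chi_i=-1$. Take orthonormal vectors $e_g$, one for each group, and $e'_i$, one for each firm. Let $u_i=e_i'+\chi_ie_{g(i)}$, where $g(i)$ is firm $i$'s group, and let $C$ be the convex hull of the $u_i$. Set $\tau=1$ and
\[
Z=\Big\{\Big(\sqrt\gamma\,u,\ \sqrt{1+\delta(\|u\|^2-2)}\Big):u\in C\Big\}.
\]
For $0<\delta<1/2$ the standard deviation is a strictly convex function of $u$, so $Z$ is strictly convex from below. We show that all firms entering, with firm $i$ choosing $u_i$, is an equilibrium for suitable $\gamma,J,\delta,c$. The models $u_i$ have variance $1$ for every $\delta$. We begin with $\delta=0$.

\emph{Step 1: precisions.} Consider a bundle consisting of some of the $u_i$ and at most one further $u\in C$. The absolute row sums of the Gram matrix $\Gamma$ of these vectors are at most $43$. For $43\gamma<1/2$ the vector $(I+\gamma\Gamma)^{-1}\mathbf 1$ is positive, so by \eqref{e:prec} the precision is
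\[
\mathbf 1^T(I+\gamma\Gamma)^{-1}\mathbf 1=\sum_{h\ge0}(-\gamma)^h\,\mathbf 1^T\Gamma^h\mathbf 1 .
\]
Expand $\mathbf 1^T\Gamma^h\mathbf 1$ as a sum over sequences of $h+1$ indices. The sequences containing a given index contribute at most $(h+1)43^h$ in absolute value. Write $u(T)=\sum_{i\in T}u_i$. There is therefore an absolute constant $K$ such that
\begin{equation}\label{e:expand}
\Big|P(T\cup u)-P(T)-1+\gamma\big(\|u(T)+u\|^2-\|u(T)\|^2\big)\Big|\le K\gamma^2 .
\end{equation}
Fix $\gamma$ so small that $2K\gamma<0.1$ and every increment $P(T\cup u)-P(T)$ lies in $[1/2,2]$. This choice does not depend on $J$.

\emph{Step 2: prices on the path.} We have $\|u(E)\|^2=N$ and $\|u(E\setminus T)\|^2\ge N-|T|$. Summing \eqref{e:expand} gives
\[
P(E)-P(E\setminus T)\ge|T|(1-\gamma-K\gamma^2).
\]
Let $p=(1-\gamma-K\gamma^2)/P(E)^2$. For $T\ne E$ it follows that $L(E\setminus T)-L(E)\ge|T|p$. For $T=E$ we have $Np\le L(E)\le\ell-L(E)$. So the uniform price $p$ is feasible, and some pricing equilibrium gives every firm at least $p$.

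\emph{Step 3: deviations.} Suppose firm $i$ switches to $u=\sum_h\lambda_hu_h\in C$. Choose a firm $j$ in the same group, with the opposite sign and with $\lambda_j\le1/20$. Let $T=E\setminus\{i,j\}$. Price $j$ at its marginal contribution and all other firms at zero, and apply Lemma \ref{l:prices}(i). In the resulting equilibrium, the feasibility constraint for $\{i,j\}$ limits firm $i$'s revenue to $L(T)-L(T\cup u)$.

Let $y=\chi_i\ip{u}{e_{g(i)}}$. Then $y+2(1-\lambda_i)\ge1$, so $y^2+(1-\lambda_i)^2\ge1/5$. Since $u(T)=\sum_{h\in T}e_h'$,
\[
\|u(T)+u\|^2-\|u(T)\|^2\ \ge\ 2(1-\lambda_i-\lambda_j)+\lambda_i^2+y^2\ =\ 1+(1-\lambda_i)^2+y^2-2\lambda_j\ \ge\ 1.1 .
\]
By \eqref{e:expand},
\[
L(T)-L(T\cup u)\le\frac{1-1.1\gamma+K\gamma^2}{(P(E)-4)^2}.
\]
The numerator is smaller than that of $p$, and $P(E)\ge N/2$. So for large $J$ this bound, which does not depend on $u$, is strictly below $p$.

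Finally, taking $\delta>0$ changes the deviator's variance, and hence $L(T\cup u)$, by at most $2\delta$. The strict inequality survives for small $\delta$. For $c<p$, no firm gains by switching or by exiting.
\end{proof}

\subsection{Proof of Proposition \ref{p:ridge}}

\begin{proof}
Let $\xi$ be a uniformly chosen eigenvalue of the random matrix $X^TX$. Define
\[
A_j=\EE\left[\frac{\xi}{(\xi+\lambda)^j}\right],\qquad \alpha=1-A_1,\qquad \kappa=\frac{k\sigma^2}{\EE\|\beta\|^2},\qquad g=\kappa-\lambda .
\]
Primes denote derivatives in $\lambda$, so $A_j'=-jA_{j+1}$ and $\alpha'=A_2>0$. By the Cauchy--Schwarz inequality and the assumption on eigenvalues, $A_1A_3>A_2^2$ and $A_2A_4>A_3^2$.

The estimator is $\hat\beta=(X^TX+\lambda I)^{-1}X^TY$. Rotational invariance gives $\EE[\hat\beta\mid\beta]=A_1\beta$ and
\[
\EE\big[\|\hat\beta\|^2\mid\beta\big]=\|\beta\|^2\,\EE\left[\frac{\xi^2}{(\xi+\lambda)^2}\right]+k\sigma^2A_2 .
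\]
So the models have a common bias direction. By Proposition \ref{p:eff}(i) and compactness, DMR holds and an equilibrium exists. Up to a common positive factor,
\[
B=\alpha^2,\qquad V=\alpha A_1+gA_2,\qquad V'=-2(\alpha A_2+gA_3),\qquad (B+V)'=-2gA_3 .
\]

If $\lambda>\kappa$, lowering $\lambda$ reduces both $\alpha$ and $B+V$, and so reduces the loss of any ensemble that uses the model. By Lemma \ref{l:potential}, either all entrants choose the lowest available penalty, or they all choose penalties at most $\kappa$. In the second case the profile remains an equilibrium when penalties above $\kappa$ are removed. By Theorem \ref{t:all}(i), it suffices to show that $s=\sqrt V$ is strictly convex in $\alpha$ for $\lambda<\kappa$.

On this range $s_\alpha=ds/d\alpha$ is negative. Let $t=\alpha-s/s_\alpha$. Then $dt/d\alpha=s\,s_{\alpha\alpha}/s_\alpha^2$, so it is enough to show that $t'>0$. The formulas above give
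\[
1-t=\frac{g(A_1A_3-A_2^2)}{\alpha A_2+gA_3}=\frac{A_1-A_2^2/A_3}{1+(\alpha/g)(A_2/A_3)} .
\]
The last numerator is positive and has derivative $3A_2(1-A_2A_4/A_3^2)<0$. The last denominator is increasing, because $\alpha/g$ is increasing and $(A_2/A_3)'=3A_2A_4/A_3^2-2>0$. Hence $t'>0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:ols}}

\begin{proof}
Normalize $\overline\beta^2=1$. By Lemma 4 of DOZ and its proof, a model with $d$ covariates has bias $-\sum_l\beta_lx_l$, summed over the omitted covariates, and variance $V_d=(k-d+\sigma^2)d/(n-1-d)$. So the inner product of two biases is the number of covariates omitted by both models. With $\zeta=\sigma^2-(n-k-1)$,
\[
V_d=d\Big(1+\frac{\zeta}{n-1-d}\Big),\qquad B_d+V_d=k+\frac{\zeta d}{n-1-d}.
\]

(i) If $\zeta<0$, the full model has the strictly lowest value of $B+V$. It is unbiased, while all inner products of biases are nonnegative. So substituting it for any other model with positive weight strictly lowers the loss. An undifferentiated profile using the full model is therefore efficient, and it is chosen in an equilibrium by Lemma \ref{l:potential}.

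Now suppose that in some equilibrium an entrant $i$ uses another model. Its weight is positive and its price is at most $\Delta_i$. By additivity of precision, the full model adds $L(T)^2/(L(T)+V_k)$ to a nonempty bundle $T$. This is increasing in $L(T)$, and the outside option is low. So among all $T\subset E\setminus i$, the gain is smallest at $T=E\setminus i$. By Lemma \ref{l:prices}(ii), switching to the full model gives firm $i$ at least its new marginal contribution, which exceeds $\Delta_i$. This is a contradiction.

(ii) Let $\zeta>0$, and suppose $m\ge2$ entrants use the same $d$ covariates. The case $d=0$ violates Theorem \ref{t:exact}(i), since the variance is zero. If $d=k$, then \eqref{e:star} requires $V_k\le B_0+V_0=k$ for the deviation to the empty model, which is false. If $0<d<k$, exchange an included covariate for an omitted one, as in DOZ. The new bias differs from the old one but has the same norm, and the variance is unchanged. With equal weights the loss falls strictly, which violates Theorem \ref{t:exact}(ii).

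For existence, first let $N=2$. DMR holds, so an efficient profile is chosen in an equilibrium. For small $c$ it has two entrants: the best single model is the empty one, and adding the full model strictly lowers the loss.

Next let $n\ge2k$. Let one firm choose the empty model and the other $N-1$ the full model. DMR holds at this profile by Proposition \ref{p:dmr}, and all marginal contributions are positive. By Lemma \ref{l:potential}, it suffices for small $c$ to show that no switch raises precision.

The first firm adds $1/(B_d+V_d)$ by using $d$ covariates, and this is largest at $d=0$. Each other firm adds $1/V_k$. It would add nothing with the empty model. With $0<d<k$ covariates, dropping the sign constraints in \eqref{e:prec} shows that it would add at most
\[
\frac{(d/k)^2}{V_d+d(k-d)/k}.
\]
This is at most $1/V_k$ if and only if
\[
(k-d)\left(2+\frac{\zeta\,(n-1-k-d)}{(n-1-d)(n-1-k)}\right)\ge0,
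\]
which holds because $n-1\ge2k-1\ge k+d$.
\end{proof}

\end{document}
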